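\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Dd{\mathcal{D}}
\def\Ff{\mathcal{F}}
\def\Gg{\mathcal{G}}
\def\Qq{\mathcal{Q}}
\def\Xx{\mathfrak{X}}
\def\KO{\mathrm{KO}}
\def\Sh{\mathrm{Sh}}
\def\Ov{\mathrm{Ov}}
\def\supp{\mathrm{supp}}
\def\cm{\curlywedge}
\def\cj{\curlyvee}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Decomposition operations and the patch monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Gehrke identified the algebras over the patch monad of a spectral space with the sheaves of saturated support on its Priestley space and, in the presence of global sections, with right distributive skew lattices. We give one short proof of both statements, in which the monad is never computed.

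A skew join lets the compact open subsets act on sections by commuting decomposition operations. Such an operation is complemented by exchanging its arguments, so the action extends to all constructible subsets. This produces the Priestley sheaf. Monadicity follows because skew joins are defined by equations.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%

Two partial functions $s,t$ can always be combined into their \emph{override} $s\cj t$, which equals $s$ where $s$ is defined and $t$ elsewhere, cf. \cite{BJSV}. For sections of a sheaf on a spectral space $\Xx$ this recipe fails, since the difference of two compact open subsets need not be open. It works on the space $\Xx^p$ obtained by giving $\Xx$ its \emph{patch topology}. Write $\phi:\Xx^p\to\Xx$ for the identity map and $T=\phi_*\phi^*$ for the resulting \emph{patch monad} on $\Sh(\Xx)$. The main results of Berger-Gehrke \cite[Theorems 4.1 and 4.11]{BG} describe its algebras in two ways:
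\begin{enumerate}
\item the $T$-algebras with a global section form a category equivalent to that of \emph{right distributive skew lattices} over the lattice of compact opens of $\Xx$;
\item the functor $\phi_*$ is \emph{monadic} on the category $\Sh_s(\Xx^p)$ of sheaves with saturated support, and the category of $T$-algebras is exact.
\end{enumerate}

In \cite{BG}, statement (1) is proved by computing $T$ in terms of formal patches modulo refinement. The skew lattice axioms are derived from the algebra axioms. Conversely, an action of $T$ is built by refining constructible partitions to chains and showing that the result does not depend on the choices. Statement (2) has a separate proof, either by Duskin's criterion or by a construction resting on the skew lattice of sections. The equivalence between skew lattices and Priestley sheaves goes back to Bauer et al. \cite{BCGGK}, who reconstruct an \'etale space over the prime filters stalk by stalk. Leech \cite{Le3} had earlier represented these skew lattices by partial functions, using subdirect decomposition.

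We obtain (1) and (2) from a single construction, which needs no formal patches, no chains and no reconstruction of stalks. For a compact open $U$ and sections $s,t$ with the same domain, consider
\[
[U](s,t)=s|_U\cj t,
\]
to be read as ``$s$ on $U$ and $t$ elsewhere''. The complement of $U$ is in general not open, but its operation is already there: it is $[U](t,s)$. The operations $[U]$ generate in this way a Boolean algebra. By the universal property of the Boolean envelope, every constructible subset $W$ acquires an operation $[W]$, and no independence of choices has to be checked. The equation $[W](s,t)=t$ then tells us when two sections agree on $W$, and this defines the sheaf on $\Xx^p$. Once $\Sh_s(\Xx^p)$ is described by operations and equations over $\Sh(\Xx)$, the hypothesis of Beck's theorem is immediate. We also find that the $T$-algebras form a many-sorted finitary variety, which explains their exactness.

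The tools are classical. Actions of Boolean algebras by decomposition operations, and their relation to sheaves, are due to Bergman \cite{Berg}; see also Johnstone \cite{J90} and Garner \cite{Ga}. Cvetko-Vah and Salibra \cite{CS} describe skew \emph{Boolean} algebras by an if-then-else operation, and the product decomposition belonging to a single $[U]$ appears in \cite[Proposition 3.8]{BG}. Our contribution is to let the distributive lattice act, and to derive both theorems from the extension of this action. We use no result of the papers cited so far. We rely on Stone and Priestley duality, elementary sheaf theory, the (semi)lattice reflection of a band or skew lattice, Beck's theorem and the exactness of varieties, all recalled where they are needed.

The text has three sections.

Section \ref{sct:skew} translates bands and skew lattices into the language of presheaves. On the way we prove the remaining main result of \cite{BG}, the duality between global spectral sheaves and right distributive bands. There we only shorten their argument.

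Section \ref{sct:dec} constructs the action of the constructible subsets.

Section \ref{sct:patch} builds the Priestley sheaf and proves (1) and (2), cf. Theorem \ref{thm:main}.

We write $L=\KO(\Xx)$ for the lattice of compact open subsets of $\Xx$ and $B$ for the Boolean algebra of constructible subsets. The letters $A,U,V$ stand for elements of $L$, the letters $W,Z$ for elements of $B$, and $p,q,r,s,t$ for sections. A (pre)sheaf is \emph{global} if it has a section over $\Xx$.

%%%%%%%%%%%%%%%%%%%%
\section{Bands, skew lattices and override sheaves}\label{sct:skew}
%%%%%%%%%%%%%%%%%%%%

The aim of this section is to replace right distributive skew lattices by presheaves with an operation satisfying four identities. The latter notion has the advantage of making sense without global sections.

\subsection{Sheaves and bands}

By Stone duality, $\KO$ is a dual equivalence from spectral spaces and spectral maps to bounded distributive lattices, cf. \cite{J82}. For a presheaf $\Ff$ on $L$, let $S_\Ff$ be the disjoint union of the sets $\Ff(U)$ and let $d(s)$ be the domain of $s\in S_\Ff$. For \emph{any} $U\in L$ we write $s|_U$ for the restriction of $s$ to $d(s)\cap U$, and we put
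\[
s\cm t=t|_{d(s)}.
\]
We write $s\leq t$ if $s$ is a restriction of $t$. Sections $s,t$ are \emph{compatible} if $s\cm t=t\cm s$. A \emph{gluing} of $s$ and $t$ is a common upper bound with domain $d(s)\cup d(t)$.

Since $L$ is a basis of compact sets closed under finite intersections, we may identify $\Sh(\Xx)$ with the category of presheaves $\Ff$ on $L$ such that $\Ff(\emptyset)$ is a singleton and every compatible pair has a unique gluing, cf. \cite[Theorem II.1.3]{MM}.

A \emph{band} is an idempotent semigroup $S$. It is ordered by $x\leq y\iff x=xy=yx$, and a least element is called a \emph{zero}. The relation $\Dd$ given by $xyx=x$ and $yxy=y$ is a congruence, and $S/\Dd$ is a semilattice \cite{McL}. A band \emph{over} $L$ is a band with a surjective homomorphism $d:S\to(L,\cap)$ whose kernel is $\Dd$. Maps over $L$ commute with $d$. A band is \emph{right normal} if $xyz=yxz$. This is equivalent to the conjunction of right regularity $xyx=yx$ and normality $zxyz=zyxz$. In such a band, $x\Dd y$ means $yx=x$ and $xy=y$.

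\begin{lma}[cf. \cite{YK}]\label{lma:YK}
The assignment $\Ff\mapsto(S_\Ff,\cm)$ is an equivalence from global presheaves on $L$ to right normal bands over $L$. The order of the band is the restriction order, and $S_\Ff$ has a zero if and only if $\Ff(\emptyset)$ is a singleton.
\end{lma}

\begin{proof}
The operation $\cm$ is idempotent, and both bracketings of $r\cm s\cm t$ give $t|_{d(r)\cap d(s)}$, so $S_\Ff$ is a right normal band. We have $s\cm t=t$ if and only if $d(t)\subseteq d(s)$, so the kernel of $d$ is $\Dd$. Restricting a global section shows that $d$ is onto.

Given a right normal band $S$ over $L$, put $\Ff(U)=d^{-1}(U)$ and $t|_U=st$ for any $s\in\Ff(U)$. Another choice $s'$ gives $st=s'st=ss't=s't$. We have $d(t|_U)=U\cap d(t)$, $t|_{d(t)}=t$ and $(t|_U)|_V=t|_{U\cap V}$. Hence $\Ff$ is a global presheaf with $S_\Ff=S$. A map over $L$ preserves $\cm$ exactly when it commutes with restrictions.

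Finally, $s=s\cm t=t\cm s$ holds exactly when $s$ is a restriction of $t$. The elements of $\Ff(\emptyset)$ are thus minimal, and every section lies above one of them. This gives the last claim.
\end{proof}

\subsection{Distributive bands}

Following \cite{BG}, a \emph{right distributive band} is a right normal band $S$ with zero in which commuting pairs have suprema and for which $S/\Dd$ is a bounded distributive lattice. Elements over the top of $S/\Dd$ are called global. Morphisms preserve products, zero, global elements and suprema of commuting pairs. A map of \emph{spectral sheaves} $(\Xx',\Ff')\to(\Xx,\Ff)$ is a spectral map $f:\Xx'\to\Xx$ together with a sheaf map $\Ff\to f_*\Ff'$. The next result is not needed for Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 3.6]{BG}}]\label{thm:bands}
The functor $(\Xx,\Ff)\mapsto S_\Ff$ is a dual equivalence from global spectral sheaves to right distributive bands.
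\end{thm}

\begin{proof}
By Stone duality and Lemma \ref{lma:YK}, we need only consider bands $S_\Ff$ where $\Ff$ is a global presheaf on some $L=\KO(\Xx)$ and $\Ff(\emptyset)$ is a singleton. If compatible sections $s,t$ have a supremum $r$, then the upper bound $r|_{d(s)\cup d(t)}$ must equal $r$, so $r$ is a gluing. Any other gluing lies above $r$ and has the same domain, so it equals $r$. Conversely, in a sheaf every upper bound of $s,t$ restricts to their gluing. Thus $S_\Ff$ is distributive if and only if $\Ff$ is a sheaf, and suprema are then gluings.

A band homomorphism $h:S_\Ff\to S_{\Ff'}$ preserves $\Dd$. It therefore amounts to a map $\bar h:L\to L'$ preserving binary meets, together with maps $\Ff(U)\to\Ff'(\bar hU)$ natural in $U$. It preserves zero and global elements if and only if $\bar h$ preserves the bounds. It sends a gluing of $s\in\Ff(U)$ and $t\in\Ff(V)$ to an upper bound of $hs,ht$, which is their gluing if and only if $\bar h(U\cup V)=\bar hU\cup\bar hV$. Every pair $U,V$ occurs here, since a global section can be restricted. So $h$ is a morphism of distributive bands if and only if $\bar h$ is a bounded lattice homomorphism, that is, $\bar h=f^{-1}$ for a unique spectral map $f$.
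\end{proof}

\subsection{Override sheaves}

\begin{dfn}\label{dfn:override}
An \emph{override sheaf} on $L$ is a presheaf $\Ff$ such that $\Ff(\emptyset)$ is a singleton, equipped with maps $\cj:\Ff(U)\times\Ff(V)\to\Ff(U\cup V)$ for all $U,V\in L$, subject to
\begin{itemize}
\item[(O1)] $(r\cj s)\cj t=r\cj(s\cj t)$;
\item[(O2)] $s\cj t=s$ whenever $d(t)\subseteq d(s)$;
\item[(O3)] $s|_U\cj s=s$;
\item[(O4)] $(s\cj t)|_U=s|_U\cj t|_U$.
\end{itemize}
Together with the presheaf maps preserving $\cj$, these form a category $\Ov(L)$.
\end{dfn}

The name is justified by the following lemma, which provides a forgetful functor $R:\Ov(L)\to\Sh(\Xx)$.

\begin{lma}\label{lma:glue}
In an override sheaf we have $s\leq s\cj t$ for all $s,t$. Compatible sections $s,t$ have a unique gluing, namely $s\cj t=t\cj s$.
\end{lma}

\begin{proof}
By (O4) and (O2), $(s\cj t)|_{d(s)}=s\cj t|_{d(s)}=s$. If $s,t$ are compatible, then also $(s\cj t)|_{d(t)}=s|_{d(t)}\cj t=t|_{d(s)}\cj t=t$ by (O4) and (O3). So $s\cj t$ is a gluing, and likewise $t\cj s$. For any gluing $r$, (O2) and (O3) give $s\cj t=s\cj t\cj r=s\cj r=r$.
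\end{proof}

\subsection{Distributive skew lattices}

A \emph{skew lattice} is a set $S$ with two band operations $\cm,\cj$ satisfying the absorption laws
\[
x\cm(x\cj y)=x,\quad x\cj(x\cm y)=x,\quad (y\cm x)\cj x=x,\quad (y\cj x)\cm x=x.
\]
The relation $\Dd$ of $(S,\cm)$ is then a congruence for both operations, and $S/\Dd$ is a lattice \cite[1.7]{Le1}. A skew lattice is \emph{symmetric} if $x\cm y=y\cm x\iff x\cj y=y\cj x$. A \emph{right distributive skew lattice over} $L$ is a symmetric skew lattice for which $(S,\cm)$ is a right normal band over $L$ with zero. Note that $d(x\cj y)=d(x)\cup d(y)$, because the join of the lattice $S/\Dd$ is determined by its meet.

This is the notion of \cite{BG}. The zero is explicit in \cite{BCGGK} and tacit in \cite[Corollary 2.10]{BG}; without it, (1) would fail for $\Xx=\emptyset$.

\begin{prp}\label{prp:skew}
The assignment $\Ff\mapsto(S_\Ff,\cm,\cj)$ is an equivalence from global override sheaves on $L$ to right distributive skew lattices over $L$.
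\end{prp}

\begin{proof}
Let $\Ff$ be a global presheaf such that $\Ff(\emptyset)$ is a singleton, and let $\cj$ be an associative operation on $S_\Ff$ with $d(s\cj t)=d(s)\cup d(t)$. By Lemma \ref{lma:YK}, it suffices to show that $S_\Ff$ is a symmetric skew lattice if and only if (O2)--(O4) hold. The first absorption law says that $s\leq s\cj t$, the second is (O2), the third is (O3), and the fourth is automatic.

Assume (O2)--(O4). Then $\cj$ is idempotent by (O2). Lemma \ref{lma:glue} gives the first absorption law and one half of symmetry. For the other half, if $s\cj t=t\cj s$ then $s$ and $t$ are restrictions of one section, hence compatible.

Conversely, let $S_\Ff$ be a symmetric skew lattice. Only (O4) remains to be shown. The section $r=s|_U\cj t|_U$ has domain $U\cap(d(s)\cup d(t))$ and lies above $s|_U$, so $r|_{d(s)}=s|_U=s|_{d(r)}$. Symmetry yields $r\cj s=s\cj r$, whence by (O2) and (O3)
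\[
r\leq r\cj s\cj t=s\cj r\cj t=(s\cj s|_U)\cj(t|_U\cj t)=s\cj t.
\]
In view of the domain of $r$, this says $r=(s\cj t)|_U$.
\end{proof}

The last step reproves the part of Leech's theorem \cite[Theorem 2.5]{Le3} that we need.

%%%%%%%%%%%%%%%%%%%%
\section{Decomposition operations}\label{sct:dec}
%%%%%%%%%%%%%%%%%%%%

This section contains the key step: every override sheaf carries an operation ``$s$ on $W$ and $t$ elsewhere'' for each constructible subset $W$.

\subsection{Commuting decomposition operations}

An \emph{operation} on a presheaf $\Ff$ is a natural map $\alpha:\Ff\times\Ff\to\Ff$. In this section, $p,q,s,t$ always denote sections with a common domain. We call $\alpha$ a \emph{decomposition operation} (cf. \cite[Definition 4.32]{MMT}) if
\[
\alpha(s,s)=s\quad\text{and}\quad\alpha(\alpha(p,q),\alpha(s,t))=\alpha(p,t).
\]
In that case $\alpha(\alpha(s,p),q)=\alpha(s,q)$. Hence, if $\alpha(s,p)=\alpha(t,p)$ holds for one $p$, it holds for all $p$. We then write $s\equiv_\alpha t$. This is an equivalence relation on each $\Ff(A)$, preserved by restriction, and the choice $p=t$ shows that
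\begin{equation}\label{eq:equiv}
s\equiv_\alpha t\iff\alpha(s,t)=t.
\end{equation}
Two operations $\alpha,\beta$ \emph{commute} if $\alpha(\beta(p,q),\beta(s,t))=\beta(\alpha(p,s),\alpha(q,t))$. This relation is symmetric, and every decomposition operation commutes with itself. We put
\[
0(s,t)=t,\quad 1(s,t)=s,\quad\alpha'(s,t)=\alpha(t,s),\quad(\alpha\wedge\beta)(s,t)=\alpha(\beta(s,t),t).
\]
The following fact is known in substance, cf. the hyperaffine theories of \cite{J90,Ga}. We prove it by checking Frink's postulates for Boolean algebras \cite{Fr}. Boolean algebras with $0=1$ are allowed.

\begin{lma}\label{lma:Boole}
Given pairwise commuting decomposition operations on $\Ff$, let $C$ be the set generated by them and $0,1$ under $\wedge$ and $'$. Then $C$ consists of decomposition operations and is a Boolean algebra, with join $(\alpha\vee\beta)(s,t)=\alpha(s,\beta(s,t))$.
\end{lma}

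\begin{proof}
An operation commutes with $\beta$ if and only if it is a homomorphism $(\Ff,\beta)^2\to(\Ff,\beta)$. These homomorphisms include the projections $0,1$ and are closed under substitution, hence under $\wedge$ and $'$. So each member of $C$ commutes with each generator and then, by the same argument, with each member of $C$.

The projections are decomposition operations. If $\alpha,\beta\in C$ are decomposition operations, then clearly so is $\alpha'$, and $\gamma=\alpha\wedge\beta$ satisfies $\gamma(s,s)=s$. Put $x=\gamma(p,q)=\alpha(\beta(p,q),q)$ and $y=\gamma(s,t)=\alpha(\beta(s,t),t)$. Commutation and the decomposition law for $\beta$ give $\beta(x,y)=\alpha(\beta(p,t),\beta(q,t))$. The decomposition law for $\alpha$ now gives
\[
\gamma(x,y)=\alpha(\beta(x,y),y)=\alpha(\beta(p,t),t)=\gamma(p,t).
\]
Thus $C$ consists of decomposition operations.

For fixed $t$, the operation $\wedge$ is composition of the maps $\alpha(-,t)$. These maps are idempotent, and they commute because $\alpha(\beta(s,t),\beta(t,t))=\beta(\alpha(s,t),\alpha(t,t))$. So $C$ is a meet-semilattice with bounds $0$ and $1$. Moreover
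\begin{equation}\label{eq:Frink}
\alpha\leq\beta\iff\alpha\wedge\beta'=0.
\end{equation}
Indeed, the left side is the identity $\alpha(\beta(s,t),t)=\alpha(s,t)$, the right side is the identity $\alpha(\beta(s,t),s)=s$, and both say that $\beta(s,t)\equiv_\alpha s$ for all $s,t$.

By \eqref{eq:Frink}, the involution $'$ reverses the order. Hence $C$ is a lattice with join $(\alpha'\wedge\beta')'$, which is the stated formula. Again by \eqref{eq:Frink}, $\alpha\wedge\alpha'=0$ and so $\alpha\vee\alpha'=1$. Finally, \eqref{eq:Frink} gives $\alpha\wedge\beta\leq\gamma\iff\alpha\leq(\beta\wedge\gamma')'$ for all $\alpha,\beta,\gamma\in C$. Thus $-\wedge\beta$ has a right adjoint and preserves joins, so $C$ is distributive.
\end{proof}

\subsection{The action of the constructible subsets}

The algebra $B$ of constructible subsets is the Boolean algebra of subsets of $\Xx$ generated by $L$. It is the \emph{Boolean envelope} of $L$: every bounded lattice homomorphism from $L$ to a Boolean algebra extends uniquely to $B$, cf. \cite[II.4]{J82}. We write $W^c=\Xx\setminus W$.

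\begin{prp}\label{prp:action}
An override sheaf carries a unique family of operations $[W]$, $W\in B$, such that
\[
[U](s,t)=s|_U\cj t\ \text{ for }U\in L,\qquad[W^c]=[W]',\qquad[W\cap Z]=[W]\wedge[Z].
\]
They are decomposition operations, and maps of override sheaves preserve them.
\end{prp}

\begin{proof}
By (O4) the first formula defines a natural map, and $[U](s,s)=s$ by (O3). Using (O4) again,
\begin{equation}\label{eq:four}
[U]\big([V](p,q),[V](s,t)\big)=p|_{U\cap V}\cj q|_U\cj s|_V\cj t.
\end{equation}
For $U=V$ this reduces by (O2) to $p|_U\cj t$, so $[U]$ is a decomposition operation.

In general, put $m=p|_{U\cap V}$. The sections $m\cj q|_U$ and $m\cj s|_V$ both restrict to $m$ on the intersection of their domains, so they $\cj$-commute by Lemma \ref{lma:glue}. In the resulting equation, (O2) deletes the second $m$ on each side, leaving
\[
m\cj q|_U\cj s|_V=m\cj s|_V\cj q|_U.
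\]
By \eqref{eq:four}, $[U]$ and $[V]$ therefore commute.

Let $C$ be the Boolean algebra of Lemma \ref{lma:Boole} generated by the $[U]$. We have $[\Xx]=1$ by (O2), and $[\emptyset]=0$ by (O3) since $s|_\emptyset=t|_\emptyset$. By (O3), (O4) and Lemma \ref{lma:glue},
\begin{align*}
([U]\wedge[V])(s,t)&=s|_{U\cap V}\cj t|_U\cj t=[U\cap V](s,t),\\
([U]\vee[V])(s,t)&=s|_U\cj s|_V\cj t=[U\cup V](s,t).
\end{align*}
So $U\mapsto[U]$ is a bounded lattice homomorphism $L\to C$. Its extension to $B$ is the required family.

Each $W$ is built from elements of $L$ by complements and intersections. Hence $[W]$ is built from operations $[U]$ by $'$ and $\wedge$, through an expression which does not depend on the sheaf. This proves uniqueness and preservation by maps.
\end{proof}

We write $\equiv_W$ for $\equiv_{[W]}$. This relation behaves like agreement on $W$, as it does for Bergman's actions on sets, cf. \cite{Berg} and \cite[Section 3.1]{Ga}.

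\begin{lma}\label{lma:agree}
For sections $s,t$ of an override sheaf with a common domain:
\begin{itemize}
\item[(i)] if $s\equiv_Zt$ and $W\subseteq Z$, then $s\equiv_Wt$;
\item[(ii)] if $s\equiv_Wt$ and $s\equiv_Zt$, then $s\equiv_{W\cup Z}t$;
\item[(iii)] $[W](s,t)\equiv_Ws$, and $[W](s,t)\equiv_Zt$ whenever $W\cap Z=\emptyset$;
\item[(iv)] for $U\in L$, we have $s\equiv_Ut$ if and only if $s|_U=t|_U$.
\end{itemize}
\end{lma}

\begin{proof}
We use \eqref{eq:equiv} throughout.

(i) $[W](s,t)=[W]([Z](s,t),t)=[W](t,t)=t$.

(ii) $[W\cup Z](s,t)=[W](s,[Z](s,t))=[W](s,t)=t$.

(iii) The first claim is $[W]([W](s,t),s)=s$. The second follows from the first and (i), because $[W](s,t)=[W^c](t,s)$.

(iv) If $s|_U\cj t=t$ then $s|_U\leq t$ by Lemma \ref{lma:glue}. The converse is (O3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Algebras over the patch monad}\label{sct:patch}
%%%%%%%%%%%%%%%%%%%%

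We now identify override sheaves first with saturated Priestley sheaves and then with $T$-algebras.

\subsection{The patch topology and the main theorem}

We recall the standard facts, cf. \cite{DST,J82}. The space $\Xx^p$ has $B$ as a basis. It is compact Hausdorff, and $B$ is its algebra of clopen subsets. Together with the specialisation order of $\Xx$ it is the \emph{Priestley space} of $\Xx$, and its open upsets are exactly the open subsets of $\Xx$.

We view sheaves on $\Xx^p$ as presheaves $\Gg$ on $B$, so that $\phi_*$ is restriction to $L$. Since $B$ is Boolean, the sheaf condition says that $\Gg(\emptyset)$ is a singleton and that $\Gg(W\cup Z)\to\Gg(W)\times\Gg(Z)$ is bijective for disjoint $W,Z$. The \emph{support} $\supp(\Gg)$ is the set of points with non-empty stalk, that is, the union of all $W$ with $\Gg(W)\neq\emptyset$. It is \emph{saturated} if it is an upset or, equivalently, open in $\Xx$. The sheaves with saturated support form the full subcategory $\Sh_s(\Xx^p)$.

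\begin{thm}[{cf. \cite[Theorems 4.1 and 4.11]{BG}}]\label{thm:main}
For every spectral space $\Xx$ there is an isomorphism of categories $\Ov(L)\cong\Sh(\Xx)^T$ preserving underlying sheaves. Moreover:
\begin{enumerate}
\item global $T$-algebras and right distributive skew lattices over $L$ form equivalent categories;
\item $\phi_*:\Sh_s(\Xx^p)\to\Sh(\Xx)$ is monadic, and $\Sh(\Xx)^T$ is an exact category.
\end{enumerate}
\end{thm}

\subsection{From Priestley sheaves to override sheaves}

Let $\Gg$ be a sheaf on $\Xx^p$. For $s\in\Gg(U)$ and $t\in\Gg(V)$, let $s\cj t$ be the gluing of $s$ and $t|_{V\setminus U}$. If sections are regarded as partial functions with values in the stalks, this is the usual override, so (O1)--(O4) hold. We obtain a functor
\[
K:\Sh_s(\Xx^p)\to\Ov(L)\quad\text{with}\quad RK=\phi_*.
\]
The operations sending $(s,t)$ to the gluing of $s|_W$ and $t|_{W^c}$ satisfy the three conditions of Proposition \ref{prp:action}. They are therefore the operations $[W]$ of $K\Gg$, and
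\begin{equation}\label{eq:concrete}
s\equiv_Wt\ \text{ in }K\Gg\iff s|_W=t|_W\ \text{ in }\Gg.
\end{equation}

\subsection{From override sheaves to Priestley sheaves}

For an override sheaf $\Ff$ and $W\in B$ we put
\[
\widehat\Ff(W)=\colim_{A\in L,\,A\supseteq W}\ \Ff(A)/{\equiv_W},
\]
a filtered colimit along the restriction maps; compare \cite[Definition 4.15]{BG}. This is a presheaf on $B$ by Lemma \ref{lma:agree}(i), and it is functorial in $\Ff$ by Proposition \ref{prp:action}. For $U\in L$ the colimit is attained at $A=U$, so Lemma \ref{lma:agree}(iv) identifies $\widehat\Ff(U)$ with $\Ff(U)$, naturally in $U$ and $\Ff$.

\begin{lma}\label{lma:stable}
If $W\subseteq A$ and $\Ff(A)\neq\emptyset$, then $\Ff(A)/{\equiv_W}\to\widehat\Ff(W)$ is bijective.
\end{lma}

\begin{proof}
By cofinality it suffices to show that $\Ff(A)/{\equiv_W}\to\Ff(U)/{\equiv_W}$ is bijective for $W\subseteq U\subseteq A$. It is surjective because $s\in\Ff(U)$ is the restriction of $s\cj t$ for any $t\in\Ff(A)$. If $s,t\in\Ff(A)$ and $s|_U\equiv_Wt|_U$, then $[W](s,t)|_U=t|_U$. Lemma \ref{lma:agree} gives $s\equiv_W[W](s,t)\equiv_Ut$, and hence $s\equiv_Wt$.
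\end{proof}

\begin{prp}\label{prp:equiv}
The functor $K$ is an equivalence with quasi-inverse $\Ff\mapsto\widehat\Ff$.
\end{prp}

\begin{proof}
We first show that $\widehat\Ff$ belongs to $\Sh_s(\Xx^p)$. The set $\widehat\Ff(\emptyset)=\Ff(\emptyset)$ is a singleton. For disjoint $W,Z$, consider $\widehat\Ff(W\cup Z)\to\widehat\Ff(W)\times\widehat\Ff(Z)$. If its target is empty, so is its source. Otherwise $\Ff$ has sections $s,t$ with $W\subseteq d(s)$ and $Z\subseteq d(t)$. Lemma \ref{lma:stable}, applied to $A=d(s\cj t)$, identifies the map with
\[
\Ff(A)/{\equiv_{W\cup Z}}\longrightarrow\Ff(A)/{\equiv_W}\times\Ff(A)/{\equiv_Z}.
\]
This is injective by Lemma \ref{lma:agree}(ii) and surjective by Lemma \ref{lma:agree}(iii). So $\widehat\Ff$ is a sheaf. Its support is the union of the domains of the sections of $\Ff$, which is open in $\Xx$.

Next, the identification of $\Ff$ with $K\widehat\Ff$ respects overrides. Let $s\in\Ff(U)$ and $t\in\Ff(V)$, and form $s\cj t$ in $\Ff$. Its restriction to $U$ is $s$. Its restriction $r$ to $V$ therefore satisfies $r|_U=s|_V$, so that
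\[
r=s|_V\cj t=[U](r,t)\equiv_{V\setminus U}t
\]
by (O4) and Lemma \ref{lma:agree}(iii). Thus $s\cj t$ is the gluing in $\widehat\Ff$ of $s$ and $t|_{V\setminus U}$.

Finally, let $\Gg\in\Sh_s(\Xx^p)$. By \eqref{eq:concrete}, restriction defines injections $\Gg(A)/{\equiv_W}\to\Gg(W)$, and hence an injection $\widehat{K\Gg}(W)\to\Gg(W)$, natural in $W$ and $\Gg$. To see that it is onto, let $s\in\Gg(W)$. The compact set $W$ lies in $\supp(\Gg)$, which is open in $\Xx$, so $W\subseteq A\subseteq\supp(\Gg)$ for some $A\in L$. By compactness, $A\setminus W$ is covered by finitely many constructible subsets of itself carrying sections, and these can be made disjoint. Gluing those sections with $s$ extends $s$ to $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use Beck's theorem in the form of \cite[Theorem VI.7.1]{ML}: if a right adjoint functor creates coequalisers of those parallel pairs whose image has a split coequaliser, then its comparison functor is an isomorphism of categories.

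The sheaf $\phi^*\Ff$ has the same stalks as $\Ff$, so its support is open in $\Xx$. Hence $\phi^*$ is left adjoint to $RK:\Sh_s(\Xx^p)\to\Sh(\Xx)$, and the induced monad is $T$. Since $K$ is an equivalence, $K\phi^*$ is left adjoint to $R$ and induces the same monad. If $c:\Ov(L)\to\Sh(\Xx)^T$ is the comparison functor of $R$, then that of $RK$ is $cK$.

Let $\Ff_1\rightrightarrows\Ff_0$ be maps of override sheaves, and let $e:\Ff_0\to\Qq$ be a split coequaliser of the underlying sheaf maps. Every functor preserves split coequalisers, in particular $\Ff\mapsto\Ff(U)\times\Ff(V)$. So there are unique maps $\cj:\Qq(U)\times\Qq(V)\to\Qq(U\cup V)$ preserved by $e$. Being split, $e$ is surjective on sections. Hence $\Qq$ inherits (O1)--(O4), and a sheaf map from $\Qq$ to an override sheaf preserves $\cj$ as soon as its composite with $e$ does. Thus $e$ lifts uniquely to $\Ov(L)$ and is a coequaliser there. By Beck's theorem, $c$ is an isomorphism.

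Statement (1) now follows from Proposition \ref{prp:skew}. The functor $cK$ is an equivalence, which is the monadicity in (2). Lastly, Definition \ref{dfn:override} presents $\Ov(L)$ as a finitary variety with one sort for each $U\in L$. Its operations are the restrictions, the maps $\cj$ and a constant $o$ of sort $\emptyset$, the singleton condition being the equation $s=o$ in that sort. Many-sorted varieties are exact, since limits, images and quotients by congruences are computed sort by sort, cf. \cite[Chapter 3]{ARV}.\qed

\begin{rmk}
The structure map $\xi:T\Ff\to\Ff$ of a $T$-algebra is an algebra map out of the free algebra $cK\phi^*\Ff$, so it preserves $\cj$. With $\eta$ the unit of $T$, this gives $s\cj t=\xi(\eta s\cj\eta t)$. Our correspondence between $T$-algebra structures and skew joins is therefore the one of \cite[Section 4.4]{BG}.
\end{rmk}

Letting the base vary gives the bounded case of the duality of \cite{BCGGK}. Here maps of skew lattices preserve both operations, zero and global elements.

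\begin{cor}[{\cite{BCGGK}, \cite[Theorem 4.14]{BG}}]
The functor $(\Xx^p,\Gg)\mapsto S_{K\Gg}$ is a dual equivalence from globally supported sheaves on Priestley spaces to right distributive skew lattices.
\end{cor}

\begin{proof}
A sheaf on $\Xx^p$ is globally supported if and only if it is global, by gluing over a finite partition. So the functor is well defined and essentially surjective by Propositions \ref{prp:skew} and \ref{prp:equiv}. A map $S_{K\Gg}\to S_{K\Gg'}$ induces a bounded lattice homomorphism, which is $f^{-1}$ for a unique map $f$ of Priestley spaces. As $f^{-1}$ preserves differences, the maps inducing $f^{-1}$ are the maps of override sheaves $K\Gg\to Kf_*\Gg'$. By Proposition \ref{prp:equiv}, these correspond to the sheaf maps $\Gg\to f_*\Gg'$.
\end{proof}

\begin{rmk}
Our route also avoids two auxiliary claims in the February 2022 version of \cite{BG} which do not hold as stated.

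The first is that any two chain partitions have a common chain refinement \cite[Lemma 4.6]{BG}. On the discrete space $\{0,1\}$, no chain of subsets contains both $\{0\}$ and $\{1\}$.

The second, made in the proof of \cite[Theorem 4.11]{BG}, is that $\Sh_s(\Xx^p)$ is closed under pullbacks in $\Sh(\Xx^p)$. Take the Sierpinski space with open point $1$, and the sheaf on $\Xx^p$ with stalks $\Gg_0=\{*\}$ and $\Gg_1=\{a,b\}$. Its two global sections span globally supported subsheaves whose intersection has the non-saturated support $\{0\}$.

As Theorem \ref{thm:main} shows, the main results of \cite{BG} are unaffected.
\end{rmk}

\end{document}
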